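\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[Polarizability via effective divisors]{Polarizability of quasi-projective commutative group schemes via effective divisors}
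\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ancona and Fr\u{a}\c{t}il\u{a} showed that a relatively ample line bundle on a commutative group scheme with connected fibers polarizes its Tate module, as required in Ng\^o's support theorem. We give a short proof, which is the same for singular and for $\ell$-adic cohomology. It rests on an elementary fact: an effective divisor on a $\bG_a$-torsor or a $\bG_m$-torsor is linearly equivalent to the pullback of an effective divisor on the base.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a scheme $B$ of finite type over $\bC$ and a separated commutative group scheme $\pi\colon G\to B$ of finite type, whose fibers are connected of dimension $d$. Its Tate module is the sheaf
\[ T(G):=R^{2d-1}\pi_!\bQ(d). \]
Base change and Poincar\'e duality identify the stalk at $b\in B(\bC)$ with $T(G_b)=\rH^1(G_b,\bQ)^\vee$.

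Chevalley's theorem presents $G_b$ as an extension of an abelian variety $A_b$ by a connected affine group $L_b$. Since $\pi_2(A_b)=0$, the homotopy sequence of this fibration gives an exact sequence
\begin{equation}\label{eq:tate}
0\lra T(L_b)\lra T(G_b)\lra T(A_b)\lra 0.
\end{equation}

\begin{definition}[{\cite[Section~7.1.4]{Ngo}}]\label{def:pol}
An alternating pairing $\eta\colon T(G)\otimes T(G)\to\bQ_B(1)$ is a \emph{polarization} if its stalk at each geometric point $b$ has kernel $T(L_b)$.
\end{definition}

The aim of this note is to give a simpler proof of the following result.

\begin{theorem}[{Ancona--Fr\u{a}\c{t}il\u{a}, \cite[Theorem~1.2]{AF}}]\label{thm:main}
For every relatively ample line bundle $\cL$ on $G\to B$, the pairing
\[ \eta_{c_1(\cL)}\colon T(G)\otimes T(G)\lra\bQ_B(1) \]
defined by its first Chern class is a polarization. In particular, $G$ has a polarization whenever it is quasi-projective over $B$.
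\end{theorem}

The same proof gives the $\ell$-adic version over general bases (Theorem~\ref{thm:ladic}). The existence of a polarization is one of the hypotheses of Ng\^o's support theorem; see \cite[Corollary~1.3]{AF} for the resulting application to Lagrangian fibrations.

\begin{remark}
There are two proofs in \cite{AF}. Both use the surjectivity of $\Pic(A_b)\to\Pic(G_b)$ to descend $\cL_b$ to a line bundle $\cM$ on $A_b$, and must then show that $c_1(\cM)$ is non-degenerate. The complex proof does so with the Appell--Humbert theorem, resolution of singularities, an ampleness criterion of Benoist, and the fact that quasi-affine groups are affine. The algebraic proof uses Raynaud's result that $\cM$ is ample (\cite[Lemme~XI.1.11]{Ray}; see also \cite[Section~2.3]{Bri}), which is derived in \cite[Proposition~6.4]{AF} from the theory of the group $K(\cM)$ and the same fact on quasi-affine groups. It then compares $c_1(\cM)$ with the Weil pairing, using monodromy on a moduli space of abelian varieties. None of these results is used below.

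An independent proof by de Cataldo, Fringuelli, Fernandez Herrero and Mauri is announced in \cite[Remark~1.4]{AF}; see \cite{dCFFM} for their work on Ng\^o fibrations. We have not seen that argument, and our comparisons are with \cite{AF}.
\end{remark}

\subsection*{Idea of the proof of Theorem~\ref{thm:main}}
As in \cite{AF}, the pairing is defined globally from the Chern class, and its kernel is computed one fiber at a time. So let $G$ be a single group, with abelian quotient $\alpha\colon G\to A$. The point is to descend effectivity, which is easier than descending ampleness.

Choose an ample divisor $N$ on $A$. For large $n$, the bundle $\cL^{\otimes n}(-\alpha^*N)$ has a non-zero section. The map $\alpha$ is a tower of torsors under $\bG_a$ and $\bG_m$, and at each step an effective divisor descends, up to linear equivalence, by normalizing a polynomial in one variable. We obtain
\[ \cL^{\otimes n}\simeq\alpha^*\cO_A(N+D),\qquad D\geq0. \]
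Translating $D$ shows that $(N+D)^{\dim A}>0$, and a two-form with non-zero top power is non-degenerate.

The ingredients are classical, and only their use for Theorem~\ref{thm:main} is, to our knowledge, new. Subtracting $N$ is the device of Kodaira's lemma. The descent lemma is an explicit instance of the principle that effective cycles can be moved to cycles invariant under a connected solvable group, due to Hirschowitz \cite{Hir} and developed in \cite{FMSS}. The displayed formula is a weak form of Raynaud's result. We prove these steps directly.

\subsection*{Organization of the paper}
Section~\ref{sec:pairing} defines the pairing and computes its stalks. Section~\ref{sec:abelian} treats the divisor $N+D$, and Section~\ref{sec:descent} produces it. They are combined in Section~\ref{sec:proof}. Section~\ref{sec:ladic} deals with general bases.

\section{Construction of the pairing}\label{sec:pairing}

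Base change to $B_{\mathrm{red}}$ does not affect the topology, so we may take $B$ reduced. Then $\pi$ is smooth: a finitely presented group scheme over a reduced base is smooth if its fibers are smooth, connected and of constant dimension \cite[Expos\'e~VI$_{\mathrm B}$, Corollaire~4.4]{SGA3}.

Let $m\colon G\times_BG\to G$ be the addition and $\rho\colon G\times_BG\to B$ the structure map. For $\omega\in\rH^2(G,\bQ(1))$, define $\eta_\omega$ as the composite of the external product, the cup product with $-m^*\omega$, and the trace:
\begin{equation}\label{eq:eta}
T(G)\otimes T(G)\lra R^{4d-2}\rho_!\bQ(2d)\lra R^{4d}\rho_!\bQ(2d+1)\xrightarrow{\ \tr\ }\bQ_B(1).
\end{equation}
The minus sign only cancels a Koszul sign. When working on a fiber, we trivialize Tate twists and omit the coefficients.

\begin{lemma}\label{lem:stalk}
The pairing $\eta_\omega$ is alternating. If $\omega|_{G_b}=\sum_i u_i\cup v_i$ with $u_i,v_i\in\rH^1(G_b)$, then for $x,y\in T(G_b)$ we have
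\begin{equation}\label{eq:stalk}
\eta_{\omega,b}(x,y)=\sum_i\bigl(u_i(x)v_i(y)-v_i(x)u_i(y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The three maps in \eqref{eq:eta} commute with base change, so we may assume that $B$ is a point. The duality between $u\in\rH^1(G)$ and $x\in T(G)=\rH^{2d-1}_c(G)$ is $u(x)=\tr(x\cup u)$. Hence
\[ -\tr\bigl((x\otimes y)\cup(u\otimes v)\bigr)=u(x)v(y)\qquad\text{for }u,v\in\rH^1(G). \]
The K\"unneth components of $m^*\omega$ of types $(2,0)$ and $(0,2)$ contribute nothing, as $\rH_c^{2d+1}(G)=0$. Thus $\eta_\omega$ is the component of $m^*\omega$ in $\rH^1(G)\otimes\rH^1(G)$, read as a bilinear form on $T(G)$. Exchanging the two factors of $G\times G$ fixes $m^*\omega$ and sends $u\otimes v$ to $-v\otimes u$, so this form is alternating.

For $u\in\rH^1(G)$, restriction to the two axes shows that $m^*u=u\otimes1+1\otimes u$. The $(1,1)$-component of $m^*(u\cup v)$ is therefore $u\otimes v-v\otimes u$, which gives \eqref{eq:stalk}.
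\end{proof}

\begin{remark}
Formula \eqref{eq:stalk} says that the stalk of $\eta_\omega$ is the class $\omega|_{G_b}\in\rH^2(G_b)=\Lambda^2\rH^1(G_b)$, viewed as an alternating form. A map of sheaves is determined by its stalks. So $\eta_\omega$ is the pairing of \cite[Section~2]{AF}, up to the non-zero constant fixed by one's conventions for exterior powers and duality.
\end{remark}

\section{The case of abelian varieties: The top self-intersection}\label{sec:abelian}

In this section and the next, we work over any algebraically closed field $k$. Cohomology is either singular with rational coefficients, if $k=\bC$, or $\ell$-adic with $\ell$ invertible in $k$. Effective divisors and cycles are allowed to be zero.

For an abelian variety $A$ of dimension $g$, the ring $\rH^*(A)$ is the exterior algebra on the $2g$-dimensional space $\rH^1(A)$. Over $\bC$, this holds because $A$ is a product of circles; for the $\ell$-adic case, see \cite[Theorem~15.1]{Mil}.

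\begin{proposition}\label{prop:abelian}
Let $N$ be an ample divisor and $D$ an effective divisor on $A$. Then $\rH^1(A)$ has a basis $u_1,v_1,\dots,u_g,v_g$ such that
\[ c_1(\cO_A(N+D))=\sum_{i=1}^g u_i\cup v_i. \]
\end{proposition}

\begin{proof}
We may assume $g>0$. The translates of $D$ are algebraically equivalent to $D$, and for any subvariety of $A$ there is a translate which does not contain it. By induction on $j$, the class $D^j$ is thus numerically equivalent to an effective cycle. As $N$ is ample,
\[ (N+D)^g=\sum_{j=0}^g\binom gj N^{g-j}\cdot D^j\ \geq\ N^g\ >\ 0. \]
Hence $c:=c_1(\cO_A(N+D))$ satisfies $c^g\neq0$. Like any element of $\Lambda^2\rH^1(A)$, it can be written as $\sum_{i=1}^r u_i\cup v_i$ with $u_1,v_1,\dots,u_r,v_r$ linearly independent. Then $r\le g$ and $c^{r+1}=0$, so $r=g$.
\end{proof}

\section{Effective divisors on commutative algebraic groups}\label{sec:descent}

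The following lemma is the heart of the proof.

\begin{lemma}\label{lem:descent}
Let $Y$ be a smooth irreducible variety and $q\colon X\to Y$ a torsor under $\bG_a$ or $\bG_m$. Every effective divisor $E$ on $X$ is linearly equivalent to $q^*D$ for some effective divisor $D$ on $Y$.
\end{lemma}

\begin{proof}
Put $K=k(Y)$. Torsors under $\bG_a$ (resp.\ $\bG_m$) are Zariski locally trivial. A trivialization over a non-empty open set gives a fiber coordinate $t$, and identifies the ring of the generic fiber with $K[t]$ (resp.\ $K[t,t^{-1}]$). Any other trivialization replaces $t$ by $t+a$ with $a\in K$ (resp.\ by $at$ with $a\in K^\times$).

This ring is a principal ideal domain, so on the generic fiber $E$ is the divisor of a non-zero element $f$. After multiplying by a unit, we may assume that $f$ is a monic polynomial (resp.\ a polynomial with constant term $1$). The changes of coordinate above preserve this condition. Thus, \emph{in every trivialization, one of the coefficients of $f$ equals $1$}.

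View $f$ as a rational function on $X$. No component of $E-\dv(f)$ dominates $Y$, so each has the form $q^{-1}(Z)=q^*Z$ for a prime divisor $Z\subset Y$. Hence $E-\dv(f)=q^*D$ for a divisor $D$ on $Y$. Given any prime divisor $Z$, trivialize the torsor near the generic point of $Z$, and write $f=\sum_i a_it^i$ with $a_i\in K$. Some $a_i$ equals $1$, so
\[ \ord_{q^{-1}(Z)}(f)=\min_i\ord_Z(a_i)\leq0. \]
Since $E$ is effective, the coefficient of $Z$ in $D$ is non-negative.
\end{proof}

Now let $G$ be a smooth connected commutative algebraic group over $k$, with Chevalley decomposition
\[ 0\lra L\lra G\xrightarrow{\ \alpha\ }A\lra0. \]

\begin{proposition}\label{prop:descent}
Let $\cL$ be an ample line bundle on $G$ and $N$ an ample divisor on $A$. There are an integer $n\geq1$ and an effective divisor $D$ on $A$ such that
\[ \cL^{\otimes n}\simeq\alpha^*\cO_A(N+D). \]
\end{proposition}

\begin{proof}
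By the definition of ampleness, $\cL^{\otimes n}\otimes\alpha^*\cO_A(-N)$ is globally generated for some $n\ge1$. It is then isomorphic to $\cO_G(E)$ with $E$ effective.

Like every smooth connected solvable affine group over $k$, the group $L$ has a chain of smooth connected subgroups $0=L_0\subset\dots\subset L_s=L$ with successive quotients $\bG_a$ or $\bG_m$ \cite[Section~10]{Bor}. So $\alpha$ is the composite of the maps $G/L_{i-1}\to G/L_i$, each of which is a torsor as in Lemma~\ref{lem:descent}. Applying the lemma $s$ times, we find that $E$ is linearly equivalent to $\alpha^*D$ with $D$ effective.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairing $\eta=\eta_{c_1(\cL)}$ is alternating by Lemma~\ref{lem:stalk}. Fix a point $b$, and let $\alpha\colon G_b\to A_b$ be the projection. The restriction $\cL_b$ of $\cL$ to $G_b$ is ample. Propositions~\ref{prop:descent} and~\ref{prop:abelian} give an integer $n\geq1$ and a basis $u_1,v_1,\dots,u_g,v_g$ of $\rH^1(A_b)$ with
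\[ n\,c_1(\cL_b)=\sum_{i=1}^g\alpha^*u_i\cup\alpha^*v_i. \]
By Lemma~\ref{lem:stalk},
\[ n\,\eta_b(x,y)=\sum_{i=1}^g\bigl(u_i(\alpha_*x)\,v_i(\alpha_*y)-v_i(\alpha_*x)\,u_i(\alpha_*y)\bigr). \]
This is the pullback of a non-degenerate form on $T(A_b)$ along $\alpha_*\colon T(G_b)\to T(A_b)$. By \eqref{eq:tate}, the map $\alpha_*$ is surjective with kernel $T(L_b)$. Hence the kernel of $\eta_b$ is $T(L_b)$.
\end{proof}

\section{The $\ell$-adic setting}\label{sec:ladic}

Let $B$ be a quasi-compact quasi-separated scheme on which the prime $\ell$ is invertible. Let $\pi\colon G\to B$ be a quasi-projective commutative group scheme with connected fibers of dimension $d$, and put $T(G)=R^{2d-1}\pi_!\bQ_\ell(d)$.

We do not assume that $\pi$ is smooth. We do take it to be finitely presented and, at least after base change to $B_{\mathrm{red}}$, flat. These are the conditions under which the trace map of \cite{SGA4} is defined, and they are implicit in \cite[Theorem~6.2]{AF}, whose pairing is built from that map. The flatness is automatic if the fibers are smooth, as recalled in Section~\ref{sec:pairing}. It cannot be omitted in general (Remark~\ref{rem:flat}).

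For a geometric point $b$, the reduced fiber $G_{b,\mathrm{red}}$ is a smooth connected group with the same \'etale cohomology as $G_b$. Let $L_b$ and $A_b$ be its affine and abelian parts. The sequence \eqref{eq:tate} is again exact \cite[Section~7.1.4]{Ngo}, and Definition~\ref{def:pol} applies with $\bQ_\ell$ in place of $\bQ$.

\begin{theorem}\label{thm:ladic}
The first Chern class of any relatively ample line bundle $\cL$ on $G\to B$ defines a polarization $T(G)\otimes T(G)\to\bQ_\ell(1)$.
\end{theorem}

\begin{proof}
Replacing $B$ by $B_{\mathrm{red}}$, we may assume that $\pi$ is flat. A flat, finitely presented, compactifiable morphism $h$ with fibers of dimension $e$ has a trace map $R^{2e}h_!\bQ_\ell(e)\to\bQ_\ell$, compatible with base change \cite[Expos\'e~XVIII, Th\'eor\`eme~2.9]{SGA4}. On an irreducible geometric fiber, it is the trace of the reduced fiber times the multiplicity of the fiber.

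Applying this to $\rho$, we can define $\eta_{c_1(\cL)}$ by \eqref{eq:eta}. Its stalk at $b$ is a positive integer multiple of the pairing attached to the smooth group $G_{b,\mathrm{red}}$ and the restriction of $\cL$, which is ample. The proof of Lemma~\ref{lem:stalk} and the argument of Section~\ref{sec:proof} apply to this pairing word for word.
\end{proof}

\begin{remark}\label{rem:flat}
The following example, which plays no role in the proofs, shows that some flatness is needed. Let $k$ be algebraically closed of characteristic $p>0$. Put $w=v-u(u-1)$ and $B=\Spec k[u,v]/(vw)$. The components $B_1=\{v=0\}$ and $B_2=\{w=0\}$ meet at $u=0$ and at $u=1$. Let $h\colon U\to B$ be the subgroup of $\bG_{a,B}^2$ given by
\[ vy=0,\qquad (1-u)y^p+uy+wx=0. \]
All its reduced geometric fibers are isomorphic to $\bG_a$. Over $B_1$ it is flat, with a fiber of multiplicity $p$ at $u=0$ and a reduced fiber at $u=1$. Over $B_2$ its reduction is the constant group $\{y=0\}$. The two trace maps trivialize $\mathcal F=R^2h_!\bQ_\ell(1)$ on $B_1$ and on $B_2$. They agree at $u=1$ and differ by the factor $p$ at $u=0$.

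For an elliptic curve $C$ over $k$, the quasi-projective group scheme $G=U\times_kC$ has Tate module $\mathcal F\otimes T(C)$. In these trivializations, a pairing on it is given by a constant form $\beta_i$ on $T(C)$ over each $B_i$, with $\beta_2=\beta_1$ and $\beta_2=p^2\beta_1$. So every pairing vanishes, and $G$ has no polarization.
\end{remark}

\end{document}
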